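\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\ebin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Elliptic Sylvesteresque Determinant\\ as a Product of Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Bhatnagar and Krattenthaler's evaluation of the determinant of an elliptic Sylvesteresque matrix. Both blocks of the matrix come from products of bidiagonal matrices. Row operations then turn the determinant into a product of differences, as in the classical formula for a resultant, and each difference factors by the Weierstrass addition formula. No summation theorem and no other determinant evaluation is required. We also prove the accompanying transformation formula, using the one-variable ${}_{10}V_9$ summation in place of a $C_n$ extension of the ${}_{12}V_{11}$ transformation.
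\end{abstract}

\section{Introduction}

The Sylvester matrix of the polynomials
\[
(1+\alpha_0z)\cdots(1+\alpha_{m-1}z)\qquad\text{and}\qquad(1+\beta_0z)\cdots(1+\beta_{n-1}z)
\]
has $n$ rows containing shifts of the coefficients of the first polynomial, followed by $m$ rows containing shifts of the coefficients of the second. Its determinant is
\begin{equation}\label{classical}
\prod_{x=0}^{m-1}\prod_{y=0}^{n-1}(\beta_y-\alpha_x).
\end{equation}
For instance,
\[
\det\begin{pmatrix}1&\alpha_0+\alpha_1&\alpha_0\alpha_1\\ 1&\beta_0&0\\ 0&1&\beta_0\end{pmatrix}
=(\beta_0-\alpha_0)(\beta_0-\alpha_1).
\]

In their study of polynomial approximation on a triangle, Feng, Krattenthaler and Xu~\cite{FKX} met a matrix $M$ of the same shape, whose rows are not shifts of one another. In row $i$ and column $i+k$, its upper block has the entry
\begin{equation}\label{Mentry}
\binom mk\frac{(s_1+i)_k}{(s_1+s_2+2i+k-1)_k\,(s_1+s_2+2i+m)_k},
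\end{equation}
where, for the moment, $(a)_k=a(a+1)\cdots(a+k-1)$. For the lower block, one exchanges $s_1$ with $s_2$ and $m$ with $n$, and inserts the sign $(-1)^k$. They proved \cite[Theorem~4.1]{FKX} that
\begin{equation}\label{detM}
\det M=(-1)^{mn}\prod_{j=1}^m\frac1{(s_1+s_2+m+n+j-2)_n}.
\end{equation}
Bhatnagar and Krattenthaler~\cite{BK} called such matrices Sylvesteresque. Their main theorem, recalled in Section~\ref{sec:statement}, is an elliptic extension of \eqref{detM} with two more parameters.

The proofs in \cite{BK,FKX} start with a Laplace expansion. In the elliptic case, the two families of minors are evaluated by Warnaar's determinant lemma \cite[Lemma~5.3]{W}, and the resulting multiple series is summed by a $C_n$ summation theorem conjectured by Warnaar~\cite{W} and proved by Rosengren~\cite{R01}. Rosengren~\cite{R18} later gave a short derivation of the required case of that theorem, from the Cauchy--Binet formula, Warnaar's determinant and the ${}_{12}V_{11}$ transformation of Frenkel and Turaev~\cite{FT}. This simplifies one ingredient, but the passage through a multiple series remains.

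In this paper, we show that the determinant can be evaluated in the manner of \eqref{classical}. We replace the linear factors by bidiagonal matrices. These need not commute. It is enough that they can be placed on the edges of an $m\times n$ grid so that every square commutes. The determinant is then a product of $mn$ differences, one for each square. The proof (in Section~\ref{sec:proof}) consists of row operations and two applications of the Weierstrass addition formula.

The ingredients have precedents. Resultants of differential operators and of Ore polynomials were studied by Chardin~\cite{C} and Hong~\cite{H}, among others, and Hong extended \eqref{classical} to an expression in terms of the solutions of the operators. Our commuting squares are a matrix form of the relations between different factorizations of a noncommutative polynomial; see Gelfand, Retakh and Wilson \cite[equation~(0.2)]{GRW}. The factorization of a single block (Lemma~\ref{lem:factor}) is a variant of the formula for the iterated elliptic Askey--Wilson operator given by Schlosser and Yoo \cite[Theorem~2.4]{SY}, who note that Ismail, Rains and Stanton found an equivalent one. It is proved by the same kind of induction. Our contribution is to fit the factorizations of the two blocks into one grid, and to read off the determinant from it.

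Bhatnagar and Krattenthaler also extended their evaluation to a transformation formula, by means of a $C_n$ ${}_{12}V_{11}$ transformation. In Section~\ref{sec:trans}, we prove this formula from the one-variable ${}_{10}V_9$ summation. We determine the kernels of the two blocks, after which a triangular matrix used by Rosengren~\cite{R05} for another determinant transformation can be applied. In Section~\ref{sec:hyp}, we show what the argument of Section~\ref{sec:proof} looks like for \eqref{detM}. The proof of the main theorem depends on neither of these two sections.

\section{The elliptic determinant evaluation}\label{sec:statement}

Our notation follows Gasper and Rahman \cite[Chapter~11]{GR}, with the base $q\ne0$ and the nome $p$, $|p|<1$, suppressed. The \emph{modified Jacobi theta function} and the \emph{theta shifted factorials} are
\[
\theta(a):=\prod_{j\ge0}(1-ap^j)(1-p^{j+1}/a),\qquad (a)_k:=\prod_{j=0}^{k-1}\theta(aq^j).
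\]
Several arguments indicate a product, so that $\theta(a,b)=\theta(a)\theta(b)$ and $(a,b)_k=(a)_k(b)_k$. We write
\[
\ebin rk:=\frac{(q)_r}{(q)_k(q)_{r-k}},
\]
and any term containing this factor is understood to be $0$ unless $0\le k\le r$.

We need two properties of $\theta$. The first is the inversion formula $\theta(a)=-a\,\theta(1/a)$. The second is the \emph{Weierstrass addition formula}: if $z_1z_2z_3z_4=w^2$, then
\begin{equation}\label{add}
\theta\Big(\frac w{z_1},\frac w{z_2},\frac w{z_3},\frac w{z_4}\Big)-\theta(z_1,z_2,z_3,z_4)
=z_1\,\theta\Big(w,\frac w{z_1z_2},\frac w{z_1z_3},\frac w{z_1z_4}\Big).
\end{equation}
The parametrization $(z_1,z_2,z_3,z_4,w)=(u/y,uy,xv,x/v,xu)$ gives its usual form; see \cite[p.~451, Example~5]{WW} or \cite[equation~(1.1c)]{SY}.

Let $m$ and $n$ be non-negative integers (called $r_1$ and $r_2$ in \cite{BK}), and let $N:=m+n$. Rows and columns are always numbered from $0$. Define
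\begin{equation}\label{f}
f_{i,i+k}(s_1,s_2,t_1,t_2,m,n):=q^{\binom k2+nk}\ebin mk
\frac{(s_1q^i,t_1q^i,t_2q^i,s_1s_2^2q^{m-n+i}/t_1t_2)_k}{(s_1s_2q^{2i+k-1},s_1s_2q^{2i+m})_k}.
\end{equation}
Let $F$ be the $N\times N$ matrix with entries
\[
F_{ij}=\begin{cases}
f_{ij}(s_1,s_2,t_1,t_2,m,n),&\text{for }0\le i<n,\\
f_{i-n,j}(s_2,s_1,s_1s_2/t_1,s_1s_2/t_2,n,m),&\text{for }n\le i<N.
\end{cases}
\]

\begin{Theorem}[{Bhatnagar and Krattenthaler \cite[Theorem~2.1]{BK}}]\label{thm:main}
We have
\begin{equation}\label{main1}
\det F=\Big({-\frac{t_1t_2}{s_2}}\Big)^{mn}q^{\frac12mn(m+4n-3)}
\prod_{j=1}^m\frac{(s_2q^{j-n}/t_1,s_2q^{j-n}/t_2,s_1s_2q^{j-n}/t_1t_2)_n}{(s_1s_2q^{N+j-2})_n}.
\end{equation}
\end{Theorem}

\begin{rem}
We shall obtain the equivalent form, also given in \cite{BK},
\begin{equation}\label{main2}
\det F=s_1^{mn}q^{mn(N-1)+m\binom n2}
\prod_{j=1}^m\frac{(s_2q^{j-n}/t_1,s_2q^{j-n}/t_2,t_1t_2q^{j-m}/s_1s_2)_n}{(s_1s_2q^{N+j-2})_n}.
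\end{equation}
To pass to \eqref{main1}, put $w=t_1t_2/s_1s_2$ and invert each factor in
\[
\prod_{j=1}^m(wq^{j-m})_n=\prod_{x=0}^{m-1}\prod_{y=0}^{n-1}\theta(wq^{y-x})
=(-w)^{mn}q^{\frac12mn(n-m)}\prod_{j=1}^m(q^{j-n}/w)_n.
\]
\end{rem}

Both theorems in this paper are identities between meromorphic functions of $q$ and the parameters, so we take these to be generic in the proofs. If $mn=0$, the matrices are identity matrices and the theorems are trivial. We therefore assume that $m,n\ge1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We start with the extension of \eqref{classical}. Given numbers $\alpha_{xy}(i)$, let $A_{xy}$ be the $N\times N$ matrix with $1$'s on the diagonal, $\alpha_{xy}(i)$ in position $(i,i+1)$, and $0$'s elsewhere. Define $B_{xy}$ in the same way from numbers $\beta_{xy}(i)$, and put
\[
\delta_{xy}(i):=\beta_{xy}(i)-\alpha_{xy}(i).
\]
We attach $A_{xy}$ to the edge from $(x,y)$ to $(x+1,y)$, and $B_{xy}$ to the edge from $(x,y)$ to $(x,y+1)$, in the grid $\{0,\dots,m\}\times\{0,\dots,n\}$.

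\begin{Proposition}\label{prop}
Suppose that
\begin{equation}\label{square}
B_{x+1,y}A_{xy}=A_{x,y+1}B_{xy}\qquad\text{for }0\le x<m,\ 0\le y<n.
\end{equation}
Let $R$ consist of the first $n$ rows of $A_{m-1,0}\cdots A_{10}A_{00}$, followed by the first $m$ rows of $B_{0,n-1}\cdots B_{01}B_{00}$. Then
\[
\det R=\prod_{x=0}^{m-1}\prod_{y=0}^{n-1}\delta_{xy}(N-2-x-y).
\]
\end{Proposition}

\begin{proof}
By \eqref{square}, the rules $P_{00}=I$, $P_{x+1,y}=A_{xy}P_{xy}$ and $P_{x,y+1}=B_{xy}P_{xy}$ consistently define an upper unitriangular matrix $P_{xy}$ at each vertex of the grid. For $x+y<N$, let $\rho_{xy}$ be row $N-1-x-y$ of $P_{xy}$. Row $N-2-x-y$ of the equation $P_{x+1,y}=P_{x,y+1}-(B_{xy}-A_{xy})P_{xy}$ reads
\begin{equation}\label{rho}
\rho_{x+1,y}=\rho_{x,y+1}-\delta_{xy}(N-2-x-y)\,\rho_{xy}.
\end{equation}
For $0\le x\le m$, let $D_x$ be the determinant with rows
\[
\rho_{x,n-1},\dots,\rho_{x,0},\qquad\rho_{m-1,n},\dots,\rho_{0,n}.
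\]

The matrix $P_{my}$ arises from $P_{m0}$ by left multiplication with $y$ of our bidiagonal matrices. Hence $\rho_{my}$ is row $n-1-y$ of $P_{m0}$ plus a linear combination of its rows $n-y,\dots,n-1$. Likewise, $\rho_{xn}$ is row $m-1-x$ of $P_{0n}$ plus a linear combination of its rows $m-x,\dots,m-1$. Thus $D_m=\det R$.

Next, apply \eqref{rho} to the first $n$ rows of $D_{x+1}$, in the order $y=n-1,\dots,0$, each time taking out the scalar factor. The term $\rho_{x,y+1}$ can be dropped, because it is another row of the determinant: for $y=n-1$ it is among the last $m$ rows, and otherwise it was produced by the preceding step. Therefore
\[
D_{x+1}=(-1)^nD_x\prod_{y=0}^{n-1}\delta_{xy}(N-2-x-y).
\]

Finally, the first non-zero entry of $\rho_{xy}$ is a $1$ in column $N-1-x-y$. Moving the last $m$ rows of $D_0$ to the top thus gives a unitriangular matrix, so $D_0=(-1)^{mn}$. The result follows.
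\end{proof}

We now write down the grid that belongs to $F$. Let $s:=s_1s_2$ and
\[
(b,c,d,e):=(s_1,\,t_1,\,t_2,\,s_1s_2^2q^{m-n}/t_1t_2),\qquad (b',c',d',e'):=(s/c,\,s/b,\,s/d,\,s/e).
\]
Note the order of the first two primed parameters, and that $bcde=s^2q^{m-n}$. Define
\begin{align*}
\alpha_{xy}(i)&:=\kappa_{xy}(i)\,\theta(bq^{i+2x+y+1-m},\,cq^{i+n-1-y},\,dq^{i+y},\,eq^{i+y}),\\
\beta_{xy}(i)&:=\kappa_{xy}(i)\,\theta(b'q^{i+x+2y+1-n},\,c'q^{i+m-1-x},\,d'q^{i+x},\,e'q^{i+x}),
\end{align*}
with the common factor
\[
\kappa_{xy}(i):=\frac{q^{N-1-x-y}\,\gamma(i)}{(sq^{2i+x+y},\,cq^{i+n-1-y},\,c'q^{i+m-1-x})_2},
\qquad\gamma(i):=\theta(cq^i,cq^{i+n},c'q^i,c'q^{i+m}).
\]
The symmetry
\begin{equation}\label{sym}
(m,x,b,c,d,e)\longleftrightarrow(n,y,b',c',d',e')
\end{equation}
fixes $\gamma(i)$ and $\kappa_{xy}(i)$, and exchanges $\alpha_{xy}(i)$ with $\beta_{xy}(i)$. Since \eqref{f} is symmetric in $b,c,d,e$ for fixed $s$, it also exchanges the two blocks of $F$.

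\begin{Lemma}\label{lem:square}
These matrices satisfy \eqref{square}, and
\begin{equation}\label{delta}
\delta_{xy}(i)=\frac{bq^{i+x+n}\,\gamma(i)}{(cq^{i+n-1-y},\,c'q^{i+m-1-x})_2}\cdot
\frac{\theta(sq^{m-n-x+y}/bc,\,sq^{m-1-x-y}/bd,\,sq^{m-1-x-y}/be)}{\theta(sq^{2i+x+y+1})}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_4$ be the four arguments of $\theta$ in the definition of $\alpha_{xy}(i)$, and let $w=sq^{2i+x+y}$. Then $z_1z_2z_3z_4=w^2$, and the arguments in $\beta_{xy}(i)$ are $w/z_2$, $w/z_1$, $w/z_3$, $w/z_4$. So \eqref{add} gives \eqref{delta}.

Cancelling common factors, we find that the three quotients
\begin{equation}\label{quot}
\frac{\alpha_{x,y+1}(i)}{\alpha_{xy}(i+1)},\qquad
\frac{\beta_{x+1,y}(i)}{\beta_{xy}(i+1)},\qquad
\frac{\delta_{xy}(i)}{\delta_{xy}(i+1)}
\end{equation}
are all equal to
\[
\frac{\gamma(i)}{q\,\gamma(i+1)}\cdot
\frac{\theta(wq^3,\,cq^{i+n+1-y},\,c'q^{i+m+1-x})}{\theta(wq,\,cq^{i+n-1-y},\,c'q^{i+m-1-x})}.
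\]
(The second case follows from the first by \eqref{sym}.) Consequently,
\begin{align*}
\beta_{x+1,y}(i)-\alpha_{x,y+1}(i)&=\beta_{xy}(i)-\alpha_{xy}(i),\\
\beta_{x+1,y}(i)\,\alpha_{xy}(i+1)&=\alpha_{x,y+1}(i)\,\beta_{xy}(i+1).
\end{align*}
These equations say that the two sides of \eqref{square} agree in positions $(i,i+1)$ and $(i,i+2)$. In all other positions they agree trivially.
\end{proof}

\begin{Lemma}\label{lem:factor}
For these matrices, the matrix $R$ of Proposition~\ref{prop} is $F$.
\end{Lemma}

\begin{proof}
We claim that, for $0\le r\le m$, the entry of $A_{r-1,0}\cdots A_{00}$ in position $(i,i+k)$ is
\[
E_r(i,k):=q^{\binom k2+(N-r)k}\ebin rk
\frac{(bq^{i+r-m},\,cq^i,\,dq^i,\,eq^i,\,c'q^i)_k}{(sq^{2i+k-1},\,sq^{2i+r},\,c'q^{i+m-r})_k}.
\]
For $r=m$ this is \eqref{f}, so the claim identifies the upper blocks of $R$ and $F$. The lower blocks then agree by \eqref{sym}.

The claim is clear for $r=0$. For the inductive step, we must show that
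\begin{equation}\label{pascal}
E_r(i,k)+\alpha_{r0}(i)E_r(i+1,k-1)=E_{r+1}(i,k)\qquad\text{for }0\le k\le r+1,
\end{equation}
where, by definition,
\[
\alpha_{r0}(i)=q^{N-1-r}\,
\frac{\theta(bq^{i+2r+1-m},\,cq^i,\,dq^i,\,eq^i,\,c'q^i,\,c'q^{i+m})}{(sq^{2i+r},\,c'q^{i+m-1-r})_2}.
\]
Put $t=q^{r+1}$, $z=q^k$, $u=bq^{i+r-m}$ and $v=c'q^{i+m-1-r}$, so that $uv=sq^{2i-1}$. Then
\begin{align*}
\frac{E_r(i,k)}{E_{r+1}(i,k)}
&=z\,\frac{\theta(t/z)}{\theta(t)}\,\frac{\theta(uvtz)}{\theta(uvt)}\,\frac{\theta(u)}{\theta(uz)}\,\frac{\theta(v)}{\theta(vz)},\\
\frac{\alpha_{r0}(i)E_r(i+1,k-1)}{E_{r+1}(i,k)}
&=\frac{\theta(z)}{\theta(t)}\,\frac{\theta(uvz)}{\theta(uvt)}\,\frac{\theta(ut)}{\theta(uz)}\,\frac{\theta(vt)}{\theta(vz)}.
\end{align*}
In each line, the four fractions come from the binomial coefficient and from the factors containing $s$, $b$ and $c'$, in this order. The cases $k=0$ and $k=r+1$ are included, as $\theta(1)=0$. The two lines add up to $1$, by \eqref{add} with $(z_1,z_2,z_3,z_4)=(z,uvz,ut,vt)$ and $w=uvtz$.
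\end{proof}

It remains to multiply the differences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=m-1-x$ and $Y=n-1-y$. By Proposition~\ref{prop} and the two lemmas, $\det F$ is the product, over $0\le x<m$ and $0\le y<n$, of
\begin{align*}
\delta_{xy}(X+Y)={}&\frac{\theta(cq^{X+Y},cq^{X+Y+n})}{(cq^{X+2Y})_2}\cdot
\frac{\theta(c'q^{X+Y},c'q^{X+Y+m})}{(c'q^{2X+Y})_2}\\
&\times bq^{N-1+Y}\,\frac{\theta(sq^{X-Y}/bc,\,sq^{X-y}/bd,\,sq^{X-y}/be)}{\theta(sq^{N-1+X+Y})}.
\end{align*}
The product of the first fraction over $Y$ is $(cq^X)_{2n}/(cq^X)_{2n}=1$. Similarly, the product of the second over $X$ is $1$. Both $y$ and $Y$ run through $0,\dots,n-1$, so with $j=X+1$ we are left with
\[
\det F=b^{mn}q^{mn(N-1)+m\binom n2}\prod_{j=1}^m
\frac{(sq^{j-n}/bc,\,sq^{j-n}/bd,\,sq^{j-n}/be)_n}{(sq^{N+j-2})_n}.
\]
Since $b=s_1$, $s/bc=s_2/t_1$, $s/bd=s_2/t_2$ and $s/be=t_1t_2q^{n-m}/s_1s_2$, this is \eqref{main2}.
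\end{proof}

\section{The transformation formula for elliptic determinants}\label{sec:trans}

In this section, $a,b,c,d,e,f$ are independent parameters, and
\[
h:=a^3q^{m-n+3}/bcdef,\qquad\lambda:=a^2q^{2-n}/bcd.
\]
Let $G_1$ be the $n\times N$ matrix and $G_2$ the $m\times N$ matrix with entries
\begin{align*}
(G_1)_{i,i+k}&=q^{\binom k2+nk}\ebin mk
\frac{(bq^i,cq^i,dq^i,eq^i,fq^i,hq^i)_k}{(aq^{2i+k},aq^{2i+m+1})_k},\\
(G_2)_{i,i+k}&=q^{\binom k2+mk}\ebin nk
\frac{(aq^{i+1}/b,aq^{i+1}/c,aq^{i+1}/d,aq^{i+1}/e,aq^{i+1}/f,aq^{i+1}/h)_k}{(aq^{2i+k},aq^{2i+n+1})_k}.
\end{align*}
Let $G$ consist of $G_1$ followed by $G_2$. Let $H$, $H_1$, $H_2$ arise from $G$, $G_1$, $G_2$ by the substitution
\begin{equation}\label{subst}
(a,b,c,d,e,f)\longmapsto(\lambda,\lambda b/a,\lambda c/a,\lambda d/a,e,f).
\end{equation}
This is an involution, and it fixes $h$, $aq/b$, $aq/c$ and $aq/d$.

\begin{Theorem}[{Bhatnagar and Krattenthaler \cite[Theorem~4.1]{BK}}]\label{thm:trans}
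We have
\[
\det G=\Big(\frac a\lambda\Big)^{mn}\prod_{j=1}^m\frac{(\lambda q^{N+j-1})_n}{(aq^{N+j-1})_n}\,\det H.
\]
\end{Theorem}

The only further result we require is the ${}_{10}V_9$ summation of Frenkel and Turaev~\cite{FT} (see \cite[equation~(11.4.1)]{GR}): if $r$ is a non-negative integer and $BCDE=A^2q^{r+1}$, then
\begin{multline}\label{FT}
\sum_{k=0}^r\frac{\theta(Aq^{2k})}{\theta(A)}
\frac{(A,B,C,D,E,q^{-r})_k}{(q,Aq/B,Aq/C,Aq/D,Aq/E,Aq^{r+1})_k}\,q^k\\
=\frac{(Aq,Aq/BC,Aq/BD,Aq/CD)_r}{(Aq/B,Aq/C,Aq/D,Aq/BCD)_r}.
\end{multline}
Define a column vector $v(a;x,y,z)$ and a diagonal matrix $\Phi$, both of size $N$, by
\[
v(a;x,y,z)_j:=\frac{(x,y,z)_j}{(aq/x,aq/y,aq/z)_j},\qquad
\Phi_{jj}:=\frac{(-q^{1-N})^j\,(a)_{2j+1}}{(b,c,d,aq/e,aq/f,aq/h)_j}.
\]

\begin{Lemma}\label{lem:kernel}
For generic parameters, the kernels of $G_1$ and $G_2$ have the respective bases
\[
\Phi\,v(a;aq^{l+1}/e,\,aq^{m-l}/f,\,aq/h)\quad(0\le l<m),\qquad
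\Phi\,v(a;bq^l,\,cq^{n-1-l},\,d)\quad(0\le l<n).
\]
\end{Lemma}

\begin{proof}
The exchange $(n,b,c,d)\leftrightarrow(m,aq/e,aq/f,aq/h)$ fixes $\Phi$ and swaps the two assertions, so we consider $G_2$ only. Let $u=\Phi\,v(a;bq^l,cq^{n-1-l},d)$ and $A=aq^{2i}$. Using
\[
q^{\binom k2}\ebin nk=(-q^n)^k\frac{(q^{-n})_k}{(q)_k}\qquad\text{and}\qquad
\frac{(Aq)_{2k}}{(Aq^k)_k}=\frac{\theta(Aq^{2k})}{\theta(A)}(A)_k,
\]
we obtain
\[
(G_2u)_i=u_i\sum_{k=0}^n\frac{\theta(Aq^{2k})}{\theta(A)}
\frac{(A,\,bq^{i+l},\,aq^{i+1}/b,\,cq^{i+n-1-l},\,aq^{i+1}/c,\,q^{-n})_k}
{(q,\,aq^{i+1-l}/b,\,bq^i,\,aq^{i+2-n+l}/c,\,cq^i,\,Aq^{n+1})_k}\,q^k.
\]
This is a case of \eqref{FT}, and it vanishes because $(Aq/BC)_n=(q^{-l})_n=0$.

The first $m$ columns of $G_2$ form a unitriangular matrix, so the kernel has dimension $n$. It remains to see that the $n$ vectors $v(a;bq^l,cq^{n-1-l},d)$ are independent. At $c=q^{1-n}$, the last non-zero entry of the $l$th vector is in position $l$. Hence they are independent for this value of $c$, and so for generic $c$.
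\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Following Rosengren~\cite{R05}, we use the lower triangular $N\times N$ matrix $T$ with entries
\[
T_{jk}=\frac{(a/\lambda)_j}{(\lambda q)_j}\,\frac{\theta(\lambda q^{2k})}{\theta(\lambda)}\,
\frac{(\lambda,aq^j,q^{-j})_k}{(q,\lambda q^{1-j}/a,\lambda q^{j+1})_k}\,q^k.
\]
The inversion formula gives $T_{jj}=(a/\lambda)^j(aq^j)_j/(\lambda q^j)_j$. The case $r=j$, $(A,B,C,D,E)=(\lambda,\lambda x/a,\lambda y/a,\lambda z/a,aq^j)$ of \eqref{FT} says that
\[
T\,v(\lambda;\lambda x/a,\lambda y/a,\lambda z/a)=v(a;x,y,z)\qquad\text{whenever }xyz=a^2q/\lambda.
\]
Every triple $(x,y,z)$ in Lemma~\ref{lem:kernel} has product $bcdq^{n-1}=a^2q/\lambda$. So, if $\widetilde\Phi$ is the image of $\Phi$ under \eqref{subst}, the lower triangular matrix $U:=\Phi T\widetilde\Phi^{-1}$ maps the kernel of $H_\nu$ to the kernel of $G_\nu$, for $\nu=1,2$. Therefore $G_\nu U=S_\nu H_\nu$ for some square matrices $S_\nu$, and
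\begin{equation}\label{GU}
\det G\,\det U=\det S_1\,\det S_2\,\det H.
\end{equation}

The last $n$ columns of $G_1U$ form a lower triangular matrix, and so do those of $H_1$. Comparing their determinants, we get
\[
\det S_1=\prod_{i=0}^{n-1}\frac{(G_1)_{i,i+m}}{(H_1)_{i,i+m}}\,U_{i+m,i+m},
\]
and similarly for $S_2$. With the abbreviations
\[
\eta_j=\frac{(a)_j}{(\lambda)_j},\qquad
\sigma_j=\frac{(b,c,d)_j}{(\lambda b/a,\lambda c/a,\lambda d/a)_j},\qquad
\tau_j=\frac{(aq/e,aq/f,aq/h)_j}{(\lambda q/e,\lambda q/f,\lambda q/h)_j},
\]
we have
\[
U_{jj}=\Big(\frac a\lambda\Big)^j\frac{\eta_{2j}\eta_{2j+1}}{\eta_j\sigma_j\tau_j},\qquad
\frac{(G_1)_{i,i+m}}{(H_1)_{i,i+m}}=\frac{\sigma_{i+m}}{\sigma_i}\,\frac{\eta_{2i+m}\eta_{2i+m+1}}{\eta_{2i+2m}\eta_{2i+2m+1}}.
\]
For $G_2$ and $H_2$, replace $m$ by $n$ and $\sigma$ by $\tau$ in the last formula. Since
$\prod_{i=0}^{r-1}(\eta_{2i+t}\eta_{2i+t+1}/\eta_{i+t})=\prod_{i=0}^{r-1}\eta_{r+t+i}$, it follows that
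\begin{gather*}
\det S_1=\prod_{i=0}^{n-1}\Big(\frac a\lambda\Big)^{i+m}\frac{\eta_{N+i}}{\sigma_i\tau_{i+m}},\qquad
\det S_2=\prod_{i=0}^{m-1}\Big(\frac a\lambda\Big)^{i+n}\frac{\eta_{N+i}}{\sigma_{i+n}\tau_i},\\
\det U=\prod_{i=0}^{N-1}\Big(\frac a\lambda\Big)^{i}\frac{\eta_{N+i}}{\sigma_i\tau_i}.
\end{gather*}
All the $\sigma$'s and $\tau$'s cancel in \eqref{GU}, which becomes
\[
\det G=\Big(\frac a\lambda\Big)^{mn}\prod_{i=0}^{m-1}\frac{\eta_{N+i}}{\eta_{N+n+i}}\,\det H.
\]
As $\eta_{N+i}/\eta_{N+n+i}=(\lambda q^{N+i})_n/(aq^{N+i})_n$, this is the theorem.
\end{proof}

\section{How the proof works in the hypergeometric case}\label{sec:hyp}

For the matrix $M$ of the introduction, the grid is simpler still. Let $(a)_k$ denote the rising factorial again, put $s=s_1+s_2$, and take
\[
\alpha_{xy}(i)=\frac{s_1+i+y}{(s+2i+x+y)_2},\qquad
\beta_{xy}(i)=-\frac{s_2+i+x}{(s+2i+x+y)_2}.
\]
Then $\delta_{xy}(i)=-1/(s+2i+x+y+1)$. The three quotients \eqref{quot} all equal $(s+2i+x+y+3)/(s+2i+x+y+1)$, so \eqref{square} holds. If $E_r(i,k)$ denotes \eqref{Mentry} with $r$ in place of $m$, then \eqref{pascal} reduces to
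\[
(r+1-k)(s+2i+r+k)+k(s+2i+k-1)=(r+1)(s+2i+r).
\]
The same computation applies to the lower block, where the minus sign in $\beta_{xy}(i)$ produces the factor $(-1)^k$. Thus $R=M$, and Proposition~\ref{prop} yields
\[
\det M=\prod_{x=0}^{m-1}\prod_{y=0}^{n-1}\frac{-1}{s+2N-3-x-y},
\]
which is \eqref{detM}. Taking instead constants $\alpha_{xy}(i)=\alpha_x$ and $\beta_{xy}(i)=\beta_y$, we recover \eqref{classical}.

\end{document}
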